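\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\large MINIMAL TRANSIT TIMES AND THE PROBABILITY OF SUPERLUMINAL\\
VELOCITIES IN THE DIRAC TUNNELLING ENERGY ZONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirac barriers of arbitrary shape which lie in the tunnelling
zone, $|E-V(z)|\le m$. For large width $l$ and given transmission amplitude
$T$, we show that the least transit time is asymptotic to
$\tau_H+\frac23\,m\,l^2|T|$, where $\tau_H$ is the least Hartman time. The
largest probability of tunnelling with an effective velocity $u\gg1$ is
asymptotic to $9/(64\,m^2\tau_H^2u^4)$. For a fixed truncated wave packet it
is of exact order $u^{-6}$.
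\end{abstract}

\noindent{\small PACS: 03.65.Pm, 03.65.Xp.}

\section*{I. INTRODUCTION}

De Leo and Rotelli \cite{DLR} studied the passage of a Dirac particle of mass
$m$ and energy $E$ through a rectangular barrier of height $V_0$ and width
$l$, in the zone $V_0-m<E<V_0+m$ where the solutions are evanescent. They
obtained the transit time $\tau$ by the stationary phase method (SPM). They
showed that it saturates with $l$, which is the Hartman effect \cite{Har},
and found numerically that the effective velocity $l/\tau$ exceeds that of
light already for moderate widths. The filtering of wave packets by the same
barrier was analysed in \cite{DLL,DL}. Dumont, Rivlin and Pollak \cite{DRP}
stressed that the early arrivals are extremely rare, and Gavassino and
Disconzi \cite{GD} proved that probability never flows out of the light cone.
A superluminal effective velocity is therefore compatible with causality. A
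quantitative question remains. If the shape of the barrier may be chosen
freely within the tunnelling zone, how {\em probable} can tunnelling with a
given velocity be?

For a rectangular barrier of fixed height inside the zone, the probability
falls exponentially with the velocity. For general shapes one needs lower
bounds on $\tau$. Such bounds go back to Wigner \cite{Wig}, and Muga {\em et
al.} \cite{Mug} obtained $\tau\ge0$ for Schr\"odinger potentials without
bound states. The strongest results known to us are those of Han \cite{Han}.
For a lossless, causal and reciprocal two-port with transmission amplitude
$T$, Han proves $\tau\ge|T|\,l$ (Theorem 1.1 of \cite{Han}; we set
$\hbar=c=1$). This limits the probability at velocity $u$ to $u^{-2}$. Han
also finds the exact infimum of the Dirac phase time in the opaque limit
$T\to0$ for bounded potentials (Theorems 4.5 and 4.6). The first result does
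not use evanescence, and the second does not say how small $T$ must be.

In this paper, we determine the least transit time in the tunnelling zone as
a function of {\em both} the width and the transmission,
\begin{equation}
\tau_{\min}(l,|T|)=\Big[\,\tau_H+\tfrac23\,m\,l^2\,|T|\,\Big]\,[\,1+o(1)\,]
\qquad(l\to\infty)\,.
\label{main}
\end{equation}
The lower bound holds for every barrier in the zone and has an explicit form
at finite $l$. It is asymptotically attained, uniformly in $|T|$, from the
largest possible value of $|T|$ down to a constant multiple of the smallest.
The constant $\tau_H$, given in Eq.~(\ref{tauH}), belongs to the opaque
problem treated in \cite{Han}, and we claim no novelty for it. The new
content of (\ref{main}) is the second term, which exceeds $|T|\,l$ by the
unbounded factor $\frac23ml$, together with the fact that the two terms add.
It follows that the largest probability at velocity $u$ is
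\begin{equation}
P_{\max}(u)=\frac{9}{64\,m^2\tau_H^2\,u^4}\,[\,1+o(1)\,]\qquad(u\to\infty)\,.
\label{four}
\end{equation}
For a fixed wave packet with a truncated spectrum we show, without the SPM,
that the exponent becomes $6$.

Section II contains the formalism for a general barrier and the properties
peculiar to the tunnelling zone. In Section III, we derive the lower bound,
construct the barriers which attain it, and deduce the probability laws. The
results are discussed in Section IV. An integral inequality is proved in the
Appendix.

\section*{II. FORMALISM AND SOLUTIONS FOR A GENERAL BARRIER}

The electrostatic potential $V(z)$ is real and piecewise continuous, and
vanishes outside $0\le z\le l$. For $E>m$ we put
\[
p=\sqrt{E^2-m^2}\,,\qquad \kappa=\frac{p}{E+m}<1\,,\qquad w(z)=E-V(z)\,.
\]
The spin along $z$ is conserved. In the Pauli-Dirac representation we write
the spin up solution as $\psi=[\,f,\,0,\,-ih,\,0\,]^t$, and identify it with
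the pair $(f,h)$. The stationary Dirac equation becomes the real system
\begin{equation}
f'=(m+w)\,h\,,\qquad h'=(m-w)\,f\,.
\label{dirac}
\end{equation}
The density is $\rho=|f|^2+|h|^2$ and the current is $2\im(\bar fh)$. Outside
the barrier,
\begin{equation}
f=\frac{A+B}{\sqrt{2\kappa}}\,,\qquad
h=i\kappa\,\frac{A-B}{\sqrt{2\kappa}}\,,\qquad
\kappa|f|^2+\frac{|h|^2}{\kappa}=|A|^2+|B|^2\,,
\label{free}
\end{equation}
with $A\propto e^{ipz}$, $B\propto e^{-ipz}$ and current $|A|^2-|B|^2$.

The wave $\psi_+$ incident from the left has $(A,B)=(1,R)$ at $z=0$ and
$(\cT,0)$ at $z=l$, where $\cT=Te^{ipl}$. The wave $\psi_-$ incident from the
right has $(A,B)=(0,\cT)$ at $z=0$ and $(\tilde R,1)$ at $z=l$. The same
$\cT$ appears in both because the Wronskian $f_+h_--h_+f_-=-i\cT$ is
constant. The SPM transit time, or phase time, is
\[
\tau=\frac{\dd}{\dd E}\,\arg\cT\,,
\]
the potential being held fixed. In all asymptotic statements below, the
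implied constants may depend on $m$ and $E$, but never on the barrier.

\subsection*{$\bullet$ THE TRANSIT TIME AS AN INTEGRAL}

We average over the two directions of incidence,
\[
F=\tfrac12\sum_\pm|f_\pm|^2\,,\qquad H=\tfrac12\sum_\pm|h_\pm|^2\,,\qquad
X=\tfrac12\sum_\pm\bar f_\pm h_\pm\,,\qquad N=F+H\,.
\]
The two currents cancel, so $X$ is real. From (\ref{dirac}),
\begin{equation}
F'=2(m+w)X\,,\quad H'=2(m-w)X\,,\quad X'=(m-w)F+(m+w)H\,,\quad N'=4mX\,.
\label{FHX}
\end{equation}
Lagrange's identity and the value of the Wronskian give
\begin{equation}
FH-X^2=\tfrac14\,|T|^2\,.
\label{det}
\end{equation}

We next recall the relation between phase and dwell times \cite{Smi,WNL}. Let
a dot denote $\partial/\partial E$. Eq.~(\ref{dirac}) implies
$(\bar h\dot f-\bar f\dot h)'=\rho$. Since $\dot\kappa/\kappa=m/p^2$, at
either end of the barrier
\[
\bar h\dot f-\bar f\dot h=-i\,(\bar A\dot A-\bar B\dot B)
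-\frac{m}{p^2}\,\re(\bar fh)\,.
\]
We integrate over the barrier and sum over $\psi_\pm$. The terms in $A$ and
$B$ add up to $-i\operatorname{tr}S^\dagger\dot S$, where
$S=\left(\begin{smallmatrix}\cT&\tilde R\\R&\cT\end{smallmatrix}\right)$ is
unitary. Unitarity gives $\det S=\cT/\bar\cT$, so this sum is $2\tau$. Thus,
\begin{equation}
\tau=\int_0^lN\,\dd z+\frac{m}{p^2}\,\big[X(l)-X(0)\big]
=\frac1{p^2}\int_0^l\big[(E^2-mw)F+(E^2+mw)H\big]\,\dd z\,.
\label{tau}
\end{equation}

For comparison, let us see what holds when propagation inside the barrier is
allowed. If $0\le V\le2E$, then $|w|\le E$, and by (\ref{det}) the last
bracket is at least $|T|\sqrt{E^4-m^2w^2}\ge|T|Ep$. Hence
\begin{equation}
\tau\ge|T|\,l/v\,,\qquad v=p/E\,.
\label{linear}
\end{equation}
This is the form which Han's law takes for a massive particle and a repulsive
potential. It cannot be improved in this class. Take two equal rectangular
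barriers at a distance $L$, each with $\cT_1=|T_1|e^{i\phi_1}$,
$R_1=-i|R_1|e^{i\phi_1}$ \cite{DLR} and phase time $\tau_1$. Summing the
multiple reflections,
\[
\cT=\frac{|T_1|^2\,e^{i(\Phi-pL)}}{1+|R_1|^2e^{i\Phi}}\,,\qquad
\Phi=2\phi_1+2pL\,.
\]
At the antiresonances $e^{i\Phi}=1$ (compare \cite{Win}), this gives
$|T|=|T_1|^2/(1+|R_1|^2)$ and $\tau=|T|L/v+(1+|T|)\tau_1$. Any $0<|T|<1$ can
be obtained, and $L$ can be arbitrarily large. In this class, the supremum of
the probability at a velocity $u>v$ is therefore $v^2/u^2$.

\subsection*{$\bullet$ THE TUNNELLING ZONE}

From now on we assume
\begin{equation}
|w(z)|\le m\qquad(0\le z\le l)\,.
\label{zone}
\end{equation}
We include the two limiting values. By continuity, the barriers constructed
below can be moved strictly inside the zone with arbitrarily small changes in
$\tau$ and $T$.

For $z_1\le z_2$, let
$M(z_1,z_2)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the
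real matrix which carries $(f,h)$ from $z_1$ to $z_2$. Both coefficients in
(\ref{dirac}) are now non negative, and so is every term of the iteration
series for $M$. (This positivity is also used, for transmission bounds, in
Chapter 2 of \cite{Han}.) Consequently,
\begin{equation}
ad-bc=1\,,\qquad a,\,d\ge1\,,\qquad b\ge\int_{z_1}^{z_2}(m+w)\,\dd z\,,\qquad
c\ge\int_{z_1}^{z_2}(m-w)\,\dd z\,.
\label{pos}
\end{equation}
In particular $b+c\ge2m(z_2-z_1)$. In terms of the entries of $M(z,l)$,
\begin{equation}
\psi_+(z)=\frac{\cT}{\sqrt{2\kappa}}\,\big[\,(d,-c)-i\kappa\,(b,-a)\,\big]\,.
\label{split}
\end{equation}

We call a non zero real solution $(f,-k)$ {\em decaying} if $f,k\ge0$
throughout the barrier. It satisfies
\begin{equation}
f'=-(m+w)\,k\,,\qquad k'=-(m-w)\,f\,,\qquad \rho'=-4m\,fk\le0\,.
\label{decay}
\end{equation}
By (\ref{split}), each of $|f_+|^2$, $|h_+|^2$ and $\re(\bar f_+h_+)$ is the
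sum of the corresponding quantities for two decaying solutions, which we call
the two {\em parts} of $\psi_+$. Hence $\rho_+$ is non increasing. Since
$\re(\bar f_-h_-)$ vanishes at $z=0$, we also have
$X(0)=\frac12\re(\bar f_+h_+)(0)\le0$. The reflection $z\to l-z$, $h\to-h$
exchanges the two directions of incidence and shows that $X(l)\ge0$.
Therefore,
\begin{equation}
\tau\ge\int_0^lN\,\dd z\,,\qquad\mbox{and}\qquad X(z_0)=0\
\mbox{ for some }z_0\in[0,l]\,.
\label{z0}
\end{equation}

Setting $z=0$ in (\ref{split}) and using (\ref{free}), we find
$2/\cT=a+d+i(c/\kappa-\kappa b)$, with the entries of $M(0,l)$. Thus,
\begin{equation}
\frac4{|T|^2}=(a+d)^2+\Big(\frac c\kappa-\kappa b\Big)^2
=4+(a-d)^2+\Big(\frac c\kappa+\kappa b\Big)^2\,.
\label{T}
\end{equation}
The transmission is confined to the range
\begin{equation}
\kappa\,e^{-ml}\le|T|\le T_{\max}(l)=\big(1+\kappa^2m^2l^2\big)^{-1/2}\,.
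\label{range}
\end{equation}
The upper bound follows from (\ref{pos}) and (\ref{T}), and is attained for
$w\equiv m$. For the lower bound, note that $|\rho_+'|\le2m\rho_+$, while
(\ref{free}) gives $\kappa\le\rho_+(0)\le2/\kappa$ and
$\rho_+(l)\le|T|^2/\kappa$.

\section*{III. TIME ANALYSIS}

The two terms of (\ref{main}) come from different parts of the barrier. We
estimate separately the contributions to (\ref{tau}) of the interior and of
the edges.

\subsection*{$\bullet$ THE INTERIOR OF THE BARRIER}

In the zone (\ref{zone}), $X'\ge2m\min(F,H)\ge2mFH/N$. With (\ref{FHX}) and
(\ref{det}), this gives $NN''\ge\frac12N'^2+2m^2|T|^2$, that is
\begin{equation}
\big(\sqrt N\,\big)''\ge\frac{m^2|T|^2}{N^{3/2}}\,.
\label{erm}
\end{equation}
The corresponding equality is the amplitude equation of Milne and Pinney
\cite{Mil}. In the Appendix we show that (\ref{erm}) implies, for any
interval $I\subset[0,l]$ of length $\lambda$,
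\begin{equation}
\int_IN\,\dd z\ge\frac{m|T|\lambda^2}3\,\Big(2+\frac\pi2-\Theta\Big)\,,\qquad
\Theta=\int_I\frac{m|T|}N\,\dd z\,.
\label{lemma}
\end{equation}
We must therefore bound the angle $\Theta$. This is where the scattering
boundary conditions enter.

Let $F_0$ and $H_0$ be the values of $F$ and $H$ at the point $z_0$ of
(\ref{z0}), so that $F_0H_0=|T|^2/4$. Let $(\varphi,\eta)$ be the solution of
(\ref{dirac}) equal to $(\sqrt{F_0},\,i\sqrt{H_0})$ at $z_0$. Uniqueness for
the linear system (\ref{FHX}) and current conservation give
\[
|\varphi|^2=F\,,\qquad|\eta|^2=H\,,\qquad\bar\varphi\,\eta=X+\tfrac i2|T|\,,
\]
and hence
\[
(\arg\varphi)'=\frac{(m+w)|T|}{2F}\,,\qquad
(\arg\eta)'=-\frac{(m-w)|T|}{2H}\,.
\]
With the entries of $M(0,z)$,
\[
\bar\varphi(0)\,\varphi(z)=aF(0)+bX(0)+\tfrac i2\,b\,|T|\,,\qquad
\eta(0)\,\bar\eta(z)=dH(0)+cX(0)+\tfrac i2\,c\,|T|\,.
\]
The arguments of these two non zero numbers start from zero and do not
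decrease. Their imaginary parts are never negative, so neither argument can
pass $\pi$. Now take $z=l$. From (\ref{split}) and the value of $\psi_-(0)$,
\[
\big[\,F(0),\,H(0),\,X(0)\,\big]=\frac{|T|^2}{4\kappa}\,
\big[\,1+d^2+\kappa^2b^2,\ \ \kappa^2+c^2+\kappa^2a^2,\ \
-cd-\kappa^2ab\,\big]\,.
\]
The two real parts are then $|T|^2(a+d)/(4\kappa)$ and $\kappa|T|^2(a+d)/4$.
Both are positive, and we conclude that
\begin{equation}
\int_0^l\frac{(m+w)|T|}{2F}\,\dd z<\frac\pi2\,,\qquad
\int_0^l\frac{(m-w)|T|}{2H}\,\dd z<\frac\pi2\,.
\label{angles}
\end{equation}

Suppose that $F_0\ge H_0$. In the opposite case one exchanges $F$ with $H$
and $w$ with $-w$ in the following lines. For $z\ge z_0$, with the entries of
$M(z_0,z)$,
\[
N=(a^2+c^2)\,F_0+(b^2+d^2)\,H_0\,.
\]
For $z\le z_0$ the same holds with the entries of $M(z,z_0)$ and with $a$ and
$d$ exchanged. Put $\beta(z)=\int_{z_0}^z(m-w)\,\dd z$. Using (\ref{pos}) and
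$a^2+d^2\ge2ad>2bc$, we obtain
\begin{equation}
N\ge F_0\,(1+\beta^2)\,,\qquad
N\ge H_0\,(b+c)^2\ge\frac{m^2|T|^2(z-z_0)^2}{F_0}\,.
\label{two}
\end{equation}
In $\Theta$ we write $2m=(m+w)+(m-w)$. We estimate the first piece by
$N\ge F$ and (\ref{angles}), and the second by the first inequality of
(\ref{two}):
\[
\Theta\le\frac\pi2+\frac{|T|}{2F_0}\int_{-\infty}^{\infty}
\frac{\dd\beta}{1+\beta^2}=\frac\pi2+\frac{\pi|T|}{2F_0}\,.
\]
If $F_0\ge m|T|\lambda/8$, then $\Theta\le\pi/2+4\pi/(m\lambda)$ and we use
(\ref{lemma}). Otherwise, the second inequality of (\ref{two}) gives directly
$\int_IN\,\dd z\ge m^2|T|^2\lambda^3/(12F_0)\ge\frac23m|T|\lambda^2$. In both
cases,
\begin{equation}
\int_IN\,\dd z\ge\tfrac23\,|T|\,\lambda\,(m\lambda-2\pi)\,.
\label{interior}
\end{equation}
In particular, every barrier in the tunnelling zone satisfies, at every
width,
\begin{equation}
\tau\ge\tfrac23\,|T|\,l\,(ml-2\pi)\,.
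\label{quadratic}
\end{equation}

\subsection*{$\bullet$ THE EDGES OF THE BARRIER}

For a decaying solution, let $s=\min(f,k)$ and $\xi=\max(f,k)/s\ge1$, and
define
\[
U=\frac{s^2}{6m}\,(\xi^3+3\xi+2)\,,
\]
with $U=+\infty$ when $s=0$. For $k\ge f>0$ we have $6mU=k^3/f+3fk+2f^2$, so
that
\[
6m\,\partial_fU=f\,(4+3\xi-\xi^3)\,,\qquad6m\,\partial_kU=3f\,(1+\xi^2)\,.
\]
The two derivatives agree at $\xi=1$. The symmetric function $U$ is thus
continuously differentiable for $f,k>0$. By (\ref{decay}),
\[
\rho+U'=\frac{m\pm w}{6m}\,s^2\,(\xi^4-4\xi+3)\,,
\]
with the upper sign for $k\ge f$ and the lower sign for $f\ge k$. Direct
substitution also gives
\[
\rho^2-4m\,fk\,U=\tfrac13\,s^4\,(\xi^4-4\xi+3)\,.
\]
Both expressions are non negative, because
$\xi^4-4\xi+3=(\xi-1)^2(\xi^2+2\xi+3)$.

Take a constant $K>0$ and put $W=\min(U,K\rho)$. This is a Lipschitz function
of $z$, since it equals $K\rho$ near any point where $s=0$. Where $U<K\rho$,
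we have $-W'=-U'\le\rho$. Almost everywhere else, $-W'=4mKfk$. This vanishes
if $s=0$, and otherwise it is at most $4mfkU/\rho\le\rho$. We integrate over
$[0,\delta]$ and recall that $\rho$ is non increasing:
\begin{equation}
W(0)\le\int_0^\delta\rho\,\dd z+K\rho(\delta)
\le\Big(1+\frac K\delta\Big)\int_0^\delta\rho\,\dd z\,.
\label{W}
\end{equation}

We now define
\begin{equation}
\tau_H=\min_{\xi\ge1}\ \frac{\kappa}{\kappa^2+\xi^2}
\left[\,\frac{\xi^3+3\xi+2}{3m}+\frac{2m\,\xi}{p^2}\,\right]>0\,,
\label{tauH}
\end{equation}
denote by $\xi_0$ a point where the minimum is attained, and choose
$K=\tau_H/(2\kappa)$. Since $\kappa<1$, the quantity $\kappa f^2+k^2/\kappa$
exceeds neither $s^2(\kappa+\xi^2/\kappa)$ nor $\rho/\kappa$. Whichever of
its two values $W$ takes, it follows that
\[
W+\frac m{p^2}\,fk\ge\frac{\tau_H}2\,\Big(\kappa f^2+\frac{k^2}\kappa\Big)\,.
\]
We apply this at $z=0$, together with (\ref{W}), to the two parts of
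$\psi_+$. By (\ref{free}), the two brackets on the right add up to
$1+|R|^2=2-|T|^2$. Since $N\ge\rho_+/2$ and
$X(0)=\frac12\re(\bar f_+h_+)(0)$, we find
\[
\int_0^\delta N\,\dd z-\frac m{p^2}\,X(0)\ge
\frac{\tau_H}4\,\frac{2-|T|^2}{1+K/\delta}\,.
\]
By reflection, the right edge contributes at least as much as this bound.
Using (\ref{interior}) on $[\delta,l-\delta]$ and inserting the three
estimates in (\ref{tau}), we arrive at
\begin{equation}
\boxed{\ \tau\ \ge\ \tau_H\,\frac{1-|T|^2/2}{1+\tau_H/(2\kappa\delta)}
+\frac23\,|T|\,(l-2\delta)\,\big[\,m(l-2\delta)-2\pi\,\big]\ }
\label{finite}
\end{equation}
for every barrier in the tunnelling zone and every $0<\delta<l/2$. With
$\delta=\sqrt{l/m}$ and $|T|\le1/(\kappa ml)$, this becomes
\begin{equation}
\tau\ge\Big[\,\tau_H+\tfrac23\,m\,l^2|T|\,\Big]
\Big[\,1-O\big((ml)^{-1/2}\big)\Big]\,.
\label{lower}
\end{equation}
The error is uniform for $E$ in any compact subset of $(m,\infty)$. This is
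the lower bound in (\ref{main}).

\subsection*{$\bullet$ THE FASTEST BARRIERS}

Put $D_0=(\xi_0-1)/(2m)$ and let $l>4D_0$. For $0\le D\le l/2-D_0$, consider
the symmetric barrier made of five layers,
\begin{equation}
\begin{array}{l|ccccc}
\mbox{height} & E+m & E & E-m & E & E+m\\ \hline
\mbox{thickness} & D_1 & D & \Lambda & D & D_1
\end{array}
\qquad D_1=\min(D,D_0)\,,\quad\Lambda=l-2D-2D_1\,.
\label{five}
\end{equation}
For $D=0$ we have $|T|=T_{\max}(l)$. For $D=l/2-D_0$ the central layer is
absent, and the entries of $M(0,l)$ are at least those of a layer with $w=0$
and thickness $l-2D_0$. Then (\ref{T}) gives $1/|T|\ge\cosh[m(l-2D_0)]$. By
continuity in $D$, the family (\ref{five}) realizes every value
\begin{equation}
2\,e^{\xi_0-1}\,e^{-ml}\le|T|\le T_{\max}(l)\,.
\label{covered}
\end{equation}
This is the whole of (\ref{range}), up to a constant factor at the lower end.

We first compute the contribution of the central layer to (\ref{tau}). By
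symmetry, at $z=l/2$ we have $X=0$, $F=|f_+|^2$ and $H=|h_+|^2$. With
$\gamma=|f_+/h_+|$ at that point, (\ref{det}) gives $F=\gamma|T|/2$ and
$H=|T|/(2\gamma)$. Since $w=m$ in this layer, (\ref{FHX}) yields
\[
N=\frac{|T|}2\left[\gamma+\frac{1+4m^2(z-l/2)^2}\gamma\right].
\]
Let $\sigma$ be the value of $-f_+/h_+$ at the right end of the layer. Then
$\re\sigma\ge0$ and, by (\ref{dirac}), $\gamma=|m\Lambda+\sigma|$. The matrix
of the last two layers has entries
\[
a=\cosh mD\,,\qquad b=\sinh mD\,,\qquad c=b+2mD_1a\,,\qquad d=a+2mD_1b\,.
\]
By (\ref{split}), $|\sigma|^2=(d^2+\kappa^2b^2)/(c^2+\kappa^2a^2)$, which
lies between two positive constants for all $D$. Thus $\gamma$ is bounded
away from zero and $\gamma=m\Lambda+O(1)$. The central layer contributes
\begin{equation}
\frac{|T|\Lambda}2\left[\gamma+\frac{1+m^2\Lambda^2/3}\gamma\right]
=\tfrac23\,m\Lambda^2|T|+O(\Lambda|T|)
\le\tfrac23\,m\,l^2|T|\,[\,1+o(1)\,]\,.
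\label{centre}
\end{equation}
Since $\rho_-(z)=\rho_+(l-z)$, the rest of (\ref{tau}) is
\[
\tau_{\rm out}=\int_0^{D_1+D}\rho_+\,\dd z+\int_{l-D_1-D}^l\rho_+\,\dd z
-\frac m{p^2}\,\re(\bar f_+h_+)(0)\,.
\]
Any sequence of these barriers with $l\to\infty$ has a subsequence of one of
the following two kinds.

(A) {\em $D$ is bounded.} Then $\tau_{\rm out}=O(1)$, because
$\rho_+\le2/\kappa$. The entries of $M(0,l)$ are $O(l)$, so $l^2|T|\to\infty$
by (\ref{T}). Hence $\tau_{\rm out}$ is negligible compared with $ml^2|T|$.

(B) {\em $D\to\infty$.} Consider either part $(f,-k)$ of $\psi_+$, and let
$2s_0$ be the value of $f+k$ at $z=D_0$. In the second layer,
$f+k\propto e^{-mz}$ and $f-k\propto e^{mz}$, and $|f-k|\le f+k$ at its right
end. It follows that $f$ and $k$ both equal $s_0[1+O(e^{-2mD})]$ at $z=D_0$,
and that the integral of $\rho$ over this layer is $(s_0^2/m)[1+o(1)]$.
Beyond it $\rho\le4s_0^2e^{-2mD}$, so the last two layers contribute
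$o(s_0^2)$. In the first layer $f$ is constant and $k'=-2mf$. Up to factors
$1+o(1)$, we thus have $f(0)=s_0$ and $k(0)=\xi_0s_0$, and the integral of
$\rho$ over the first layer is $s_0^2(\xi_0^3+3\xi_0-4)/(6m)$. This part of
$\psi_+$ contributes to $\tau_{\rm out}$ the amount
\[
s_0^2\left[\frac{\xi_0^3+3\xi_0+2}{6m}+\frac{m\,\xi_0}{p^2}+o(1)\right]
=\Big[\frac{\tau_H}2+o(1)\Big]\Big(\kappa f^2+\frac{k^2}\kappa\Big)_{z=0}\,.
\]
Adding the two parts, and using $2-|T|^2\to2$, we find
$\tau_{\rm out}\to\tau_H$.

In both cases $\tau\le[\tau_H+\frac23ml^2|T|]\,[1+o(1)]$. Since the sequence
was arbitrary, this holds uniformly in $D$. Together with (\ref{lower}), it
proves the following result. {\em The infimum $\tau_{\min}(l,|T|)$ of the
transit time, over all barriers in the tunnelling zone with width $l$ and
given $|T|$, satisfies (\ref{main}) uniformly in the range (\ref{covered}).}

\subsection*{$\bullet$ SUPERLUMINAL VELOCITIES}

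Fix $E$, and let $P_{\max}(u)$ be the supremum of $|T|^2$ over all barriers
in the tunnelling zone, of any width and shape, with $l/\tau\ge u$. By
(\ref{linear}) and (\ref{range}), such a barrier has
$u\le1/|T|\le e^{ml}/\kappa$. Its width therefore tends to infinity with $u$,
and (\ref{lower}) applies:
\[
\frac1u\ge\Big[\frac{\tau_H}l+\frac23\,m\,l\,|T|\Big][\,1-o(1)\,]
\ge\sqrt{\frac{8\,m\,\tau_H|T|}3}\ [\,1-o(1)\,]\,.
\]
Thus $|T|\le[1+o(1)]\cdot3/(8m\tau_Hu^2)$. Conversely, fix $\epsilon>0$, put
$u_1=(1+\epsilon)u$, and choose
\[
l=2\,\tau_H\,u_1\,,\qquad|T|=\frac3{8\,m\,\tau_H\,u_1^2}\,.
\]
For large $u$ this pair lies in (\ref{covered}). A barrier (\ref{five}) with
these values has $\tau=2\tau_H[1+o(1)]$, so its velocity eventually exceeds
$u$. Letting $\epsilon\to0$ proves (\ref{four}).

At the optimum, the edges and the interior each take half of the transit
time. The most probable way to reach a large velocity is thus to accept twice
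the least Hartman time.

\subsection*{$\bullet$ WAVE PACKETS}

We now dispense with the SPM. Let $g(E)$ be a real envelope on $[E_1,E_2]$,
with $m<E_1<E_2<E_1+2m$ and $\int g^2\,\dd E=1$, and let
\[
\Psi(z,t)=\frac1{\sqrt{2\pi}}\int_{E_1}^{E_2}g(E)\,\psi_+(z)\,e^{-iEt}\,\dd E\,.
\]
We require the whole spectrum to be in the tunnelling zone, which means
\begin{equation}
E_2-m\le V(z)\le E_1+m\qquad(0\le z\le l)\,.
\label{packetzone}
\end{equation}
Let $J(t)$ be the current at $z=l$. There the two components of $\Psi$ are
the Fourier transforms of $g\cT/\sqrt{2\kappa}$ and $ig\cT\sqrt{\kappa/2}$.
For a smooth $g$ vanishing at the ends, Plancherel's theorem gives the
standard formulae (see for example \cite{Mug})
\begin{equation}
P=\int J\,\dd t=\int g^2|T|^2\,\dd E\,,\qquad
\langle t\rangle=\frac1P\int t\,J\,\dd t=\frac1P\int g^2|T|^2\,\tau\,\dd E\,.
\label{mean}
\end{equation}
The derivatives of the real factors $g$ and $\kappa$ drop out when the
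imaginary part is taken in the current. In the same way, the incident packet
passes $z=0$ at mean time zero. So $\langle t\rangle$ is the mean transit
time, with the filter effect fully included. For a sharply truncated
spectrum, we define $\langle t\rangle$ by the last expression, which is the
limit of its values for smooth cutoffs.

Let $\Delta(E)=\min(E-E_1,E_2-E)$. We assume that, for some $\nu\ge0$ and
$C_1,C_2>0$,
\begin{equation}
g^2\le C_1\Delta^\nu\ \mbox{ on }[E_1,E_2]\,,\qquad
g^2\ge C_2\Delta^\nu\ \mbox{ near }E_2\,.
\label{g}
\end{equation}
A truncated gaussian has $\nu=0$. Let $P^{\,g}_{\max}(u)$ be the supremum of
$P$ over the barriers (\ref{packetzone}) with $l/\langle t\rangle\ge u$. We
shall show that there are positive constants $C_\pm$, depending only on $m$
and on the packet, such that
\begin{equation}
\boxed{\ C_-\,u^{-6-2\nu}\le P^{\,g}_{\max}(u)\le C_+\,u^{-6-2\nu}\ }
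\qquad\mbox{for all large }u\,.
\label{six}
\end{equation}

We begin with the upper bound. As before, (\ref{linear}) and (\ref{range})
force $l\to\infty$ as $u\to\infty$. Then (\ref{lower}) gives
$\langle t\rangle\ge\frac12\min_E\tau_H$, so that $l\ge{\rm const}\cdot u$.
By (\ref{packetzone}), $|w|\le m-\Delta$ and hence $m^2-w^2\ge q^2$, where
$q=\sqrt{m\Delta}$. Eqs.~(\ref{FHX}) and (\ref{det}) imply
\[
X'\ge2q\sqrt{FH}=q\,\sqrt{4X^2+|T|^2}\,.
\]
Integrating from $z_0$, and then integrating $N'=4mX$, we find
\[
|X|\ge\frac{|T|}2\,\sinh\big(2q|z-z_0|\big)\,,\qquad
N\ge\frac{m|T|}q\,\big\{\cosh[2q(z-z_0)]-1\big\}\,.
\]
The integral of the last expression over the barrier is least for $z_0=l/2$.
Combining it with (\ref{quadratic}), we have for $ml\ge8\pi$
\[
\tau\ge m\,l^2\,|T|\,\chi(ql)\,,\qquad
\chi(x)=\max\Big\{\frac12\,,\ \frac{\sinh x-x}{x^2}\Big\}\,.
\]
H\"older's inequality now yields
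\[
P^3\le\Big(\int g^2|T|^3\chi\,\dd E\Big)^2\int\frac{g^2}{\chi^2}\,\dd E
\le\Big(\frac{P\,\langle t\rangle}{m\,l^2}\Big)^2\ 2C_1\int_0^\infty
\frac{\Delta^\nu\,\dd\Delta}{\chi\big(l\sqrt{m\Delta}\,\big)^2}\,.
\]
The last integral converges and is proportional to $l^{-2-2\nu}$. Since
$\langle t\rangle\le l/u$, we obtain
$P\le{\rm const}\cdot u^{-2}\,l^{-4-2\nu}\le C_+u^{-6-2\nu}$.

For the lower bound three layers are enough. Fix a height $V_1$ with
$E_2-m<V_1\le(E_1+E_2)/2$, and put $q_1(E)=\sqrt{m^2-(E-V_1)^2}$. On the
spectrum, $q_1(E)\ge q_1(E_2)>0$. Take a central layer of height $E_2-m$ and
large thickness $\Lambda$, between two layers of height $V_1$ and thickness
$D$, with
\[
\exp[\,2q_1(E_2)D\,]=m\Lambda\,.
\]
This barrier satisfies (\ref{packetzone}), and $l=\Lambda+O(\ln m\Lambda)$.

For $z$ in the first layer, the pair $(f,k)(0)$ of a decaying solution is
obtained from $(f,k)(z)$ by a non negative matrix with diagonal entries
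$\cosh q_1z$. Hence $\rho_+(z)\le2/(\kappa\cosh^2q_1z)$ in this layer, and
$\rho_+\le8/(\kappa m\Lambda)$ in the other two. The barrier is symmetric, so
\[
\tau=\int_0^l\rho_+\,\dd z-\frac m{p^2}\,\re(\bar f_+h_+)(0)=O(1)\,,
\]
uniformly on $[E_1,E_2]$. Therefore
$l/\langle t\rangle\ge{\rm const}\cdot\Lambda$.

Now let $E_2-E\le1/(m\Lambda^2)$. In the central layer
$m^2-w^2\le2/\Lambda^2$, so its matrix has entries $O(\Lambda)$. The matrices
of the outer layers have entries $O(e^{q_1D})=O(\sqrt\Lambda\,)$, because
$[q_1(E)-q_1(E_2)]D\to0$. By (\ref{T}), $|T|\ge{\rm const}\cdot\Lambda^{-2}$
on this energy interval. With (\ref{g}), we get
$P\ge{\rm const}\cdot\Lambda^{-6-2\nu}$. Choosing $\Lambda$ to be a suitable
multiple of $u$ completes the proof of (\ref{six}).

\section*{IV. CONCLUSIONS}

We asked how probable a superluminal tunnelling velocity can be. For the
rectangular barrier of \cite{DLR}, at a fixed height inside the zone, $\tau$
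tends to a constant and the probability is exponentially small in $u$. That
suppression depends on the shape. When the shape is optimized, the
probability follows a power law:
\begin{center}
\begin{tabular}{l|l|l}
barriers & incident wave & largest probability at velocity $u$\\ \hline
$0\le V\le2E$ & plane wave & $v^2/u^2$\\
tunnelling zone & plane wave & asymptotic to $9/(64\,m^2\tau_H^2u^4)$\\
tunnelling zone & fixed packet (\ref{g}) & of exact order $u^{-6-2\nu}$
\end{tabular}
\end{center}
The first exponent is that of Han's law \cite{Han}, and it can only be
reached by letting the particle propagate in part of the barrier. Under
evanescence, the averaged density obeys (\ref{erm}) and cannot remain as
small as $|T|$ over a long distance. This produces the term $\frac23ml^2|T|$
and the second exponent. The third reflects the filter effect, since a fast
barrier transmits efficiently only an energy interval of order $1/(ml^2)$ at
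the edge of the spectrum.

The velocities considered here compare phases or mean arrival times. They are
not signal velocities, and they do not conflict with the causality theorems
of \cite{GD}. We have also worked throughout with the one-particle Dirac
equation. The barriers (\ref{five}) which attain the sharp constant reach
heights above $2m$, where a field theoretical treatment would be desirable.
The exponents themselves need no such heights. In the three-layer barrier,
$V_1$ may be taken only slightly above the kinetic energy $E_2-m$, and at
$E=E_2$ the same barrier already gives $|T|^2\ge{\rm const}\cdot u^{-4}$.

Two questions are left open. Eqs.~(\ref{quadratic}) and (\ref{finite}) hold
at every width, but we have proved their sharpness only as $l\to\infty$, and
the exact minimum at finite $l$ is not determined. For wave packets, we have
found the exact exponent but not the best constant.

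\section*{APPENDIX}

We prove here the inequality (\ref{lemma}). Let $z_c$ be the midpoint of $I$,
and set
\[
z=z_c+\tfrac12\lambda\,x\,,\qquad N=\tfrac12\,m|T|\lambda\,y^2(x)\,,\qquad
-1\le x\le1\,.
\]
The function $y$ is positive and has a Lipschitz derivative. With primes now
denoting $\dd/\dd x$, (\ref{erm}) reads $y''\ge y^{-3}$, and
\[
\int_IN\,\dd z=\frac{m|T|\lambda^2}4\int_{-1}^1y^2\,\dd x\,,\qquad
\Theta=\int_{-1}^1\frac{\dd x}{y^2}\,.
\]
Thus (\ref{lemma}) is equivalent to
\begin{equation}
\int_{-1}^1\Big(y^2+\frac4{3y^2}\Big)\,\dd x\ge\frac83+\frac{2\pi}3\,.
\label{app}
\end{equation}
Introduce
\[
r=\sqrt{1+x^2}\,,\qquad
\mu=\frac{(1-x^2)^2}{3r}=\frac13\Big(r^3-4r+\frac4r\Big)\ge0\,.
\]
Both $\mu$ and $\mu'$ vanish at $x=\pm1$, so
$\int\mu y^{-3}\,\dd x\le\int\mu y''\,\dd x=\int\mu''y\,\dd x$. The left hand
side of (\ref{app}) is therefore at least $\int G(x,y(x))\,\dd x$, where
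\[
G(x,y)=y^2+\frac4{3y^2}+\frac\mu{y^3}-\mu''\,y\,.
\]
For each $x$, this is a convex function of $y>0$. From
$(r^n)''=n(n-1)r^{n-2}-n(n-2)r^{n-4}$, we find
\[
\mu''=2r-\frac1r+\frac4{3r^3}-\frac4{r^5}
=2r-\frac8{3r^3}-\frac{3\mu}{r^4}\,.
\]
This says that $\partial G/\partial y$ vanishes at $y=r$. Hence
$G(x,y)\ge G(x,r)$. Finally, $r''=r^{-3}$, so the two terms of $G(x,r)$ which
contain $\mu$ cancel on integration, and
\[
\int_{-1}^1G(x,r)\,\dd x=\int_{-1}^1\Big[1+x^2+\frac4{3(1+x^2)}\Big]\dd x
=\frac83+\frac{2\pi}3\,.
\]
This proves (\ref{app}), with equality for $y=r$.

We also record the limits of the constant (\ref{tauH}). Since
$p=2m\kappa/(1-\kappa^2)$,
\[
m\tau_H=\min_{\xi\ge1}\ \frac\kappa{\kappa^2+\xi^2}
\left[\frac{\xi^3+3\xi+2}3+\frac{(1-\kappa^2)^2\,\xi}{2\kappa^2}\right].
\]
In the ultra relativistic limit $\kappa\to1$, the function to be minimized
tends to $1+(\xi-1)^3/[3(1+\xi^2)]$, and $m\tau_H\to1$. In the non
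relativistic limit $\kappa\to0$, we put $\xi=x/\kappa$. The function tends to
$x/3+1/(2x)$, and $m\tau_H\to\sqrt{2/3}$. The coefficient of $u^{-4}$ in
(\ref{four}) tends respectively to $9/64$ and $27/128$.

\end{document}
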